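\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\title[Sharp uniqueness for density dependent SDEs]{Sharp uniqueness criterion for density dependent stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords: density dependent SDE, nonlinear Fokker--Planck equation, Euler scheme, modulus of continuity, non-uniqueness}}

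\begin{abstract}
We determine how much continuity in the density variable is needed for uniqueness of density dependent SDEs with bounded measurable drift and additive noise. In dimension $d\ge2$, a concave modulus of continuity $\omega$ guarantees uniqueness if and only if $\int_0^1(r/\omega(r)^2)^{d/(d+1)}\,\dd r/r=\infty$. In dimension one every modulus does. The initial distribution is arbitrary. Under this criterion the marginal laws contract in total variation and the Euler scheme converges. The same criterion governs the associated nonlinear Fokker--Planck equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $b:\R_+\times\R^d\times\R_+\to\R^d$ be bounded and Borel measurable, let $W$ be a $d$-dimensional Brownian motion, and let $\nu_0$ be a probability measure on $\R^d$. We study the density dependent stochastic differential equation (DDSDE)
\begin{equation}\label{SDE}
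\dd X_t=b(t,X_t,\rho_t(X_t))\,\dd t+\sqrt2\,\dd W_t,\qquad X_0\sim\nu_0,
\end{equation}
where $\rho_t$ is the Lebesgue density of $X_t$. The corresponding nonlinear Fokker--Planck equation (FPE) is
\begin{equation}\label{FPE}
\p_t\rho-\Delta\rho+\Div(b(t,x,\rho)\rho)=0,\qquad\rho|_{t=0}=\nu_0 .
\end{equation}

\begin{definition}
A weak solution of \eqref{SDE} is a pair $(X,W)$ of adapted processes on a filtered probability space such that $W$ is a Brownian motion for the filtration, $X_0\sim\nu_0$, $X_t$ has a density $\rho_t$ for each $t>0$, and \eqref{SDE} holds in integral form. It is strong if $X$ is adapted to the completed filtration generated by $(X_0,W)$. A solution of \eqref{FPE} is a jointly measurable family $(\rho_t)_{t>0}$ of probability densities such that, for $t>0$ and $\varphi\in C_c^\infty(\R^d)$,
$$
\langle\rho_t,\varphi\rangle=\langle\nu_0,\varphi\rangle+\int_0^t\langle\rho_s,\Delta\varphi+b(s,\cdot,\rho_s)\cdot\nabla\varphi\rangle\,\dd s .
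$$
\end{definition}

For $h>0$ put $\phi_h(s)=h\lfloor s/h\rfloor$. The Euler scheme is defined step by step by
\begin{equation}\label{Euler}
X^h_t=X_0+\int_0^t\1_{\{s\ge h\}}\,b\big(s,X^h_{\phi_h(s)},\rho^h_{\phi_h(s)}(X^h_{\phi_h(s)})\big)\,\dd s+\sqrt2\,W_t,
\end{equation}
where $\rho_t^h$ is the density of $X^h_t$. Replacing the first argument of $b$ by $\phi_h(s)$ gives the \emph{fully discrete} scheme of Hao, R\"ockner and Zhang \cite{HRZ}. They showed that this scheme converges along a subsequence to a weak solution if $b$ is continuous in $(t,u)$, locally uniformly in $x$. They proved uniqueness when $b$ is Lipschitz in $u$ and $\nu_0$ has a density in $L^q$ for some $q>d$. We remove the condition on $\nu_0$ and replace the Lipschitz condition by the optimal one.

By a \emph{modulus} we mean a continuous concave function $\omega:\R_+\to\R_+$ with $\omega(0)=0$ and $\omega(r)>0$ for $r>0$. Then $\omega(r)$ and $r/\omega(r)$ are nondecreasing. Set
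\begin{equation}\label{Id}
I_d(\omega):=\int_0^1\Big(\frac{r}{\omega(r)^2}\Big)^{\frac d{d+1}}\,\frac{\dd r}{r}.
\end{equation}
Our hypothesis is the following.
\begin{enumerate}
\item[{\bf (H)}] For every $R\ge1$ there is a modulus $\omega_R$ such that
$$
|b(t,x,u)-b(t,x,u')|\le\omega_R(|u-u'|)
$$
for $t\in[1/R,R]$, $|x|\le R$ and $u,u'\in[0,R]$. If $d\ge2$, we also require $I_d(\omega_R)=\infty$.
\end{enumerate}

\begin{theorem}\label{T1}
Let $b$ be bounded, Borel measurable and continuous in $u$, and let $\nu_0$ be any probability measure on $\R^d$.

\noindent{\bf (Existence)} DDSDE \eqref{SDE} has a strong solution.

\noindent{\bf (Uniqueness)} Under {\bf (H)}, weak and pathwise uniqueness hold. Moreover, the densities of two solutions with initial distributions $\nu_0$ and $\bar\nu_0$ satisfy
\begin{equation}\label{contr}
\|\rho_t-\bar\rho_t\|_{1}\le|\nu_0-\bar\nu_0|(\R^d),\qquad t>0 .
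\end{equation}

\noindent{\bf (Convergence)} Under {\bf (H)}, for every $T>0$,
\begin{equation}\label{conv}
\lim_{h\to0}\sup_{0<t\le T}\|\rho^h_t-\rho_t\|_1=0 .
\end{equation}
If $b(\cdot,x,\cdot)$ is continuous for each $x$, this also holds for the fully discrete scheme.
\end{theorem}

The integral condition cannot be weakened, whatever the initial distribution.

\begin{theorem}\label{T2}
Let $d\ge2$, let $\omega$ be a modulus with $I_d(\omega)<\infty$, and let $\nu_0$ be any probability measure on $\R^d$. There is a bounded continuous $b$, vanishing for $(t,x)$ outside a compact subset of $(0,\infty)\times\R^d$, such that
$$
|b(t,x,u)-b(t,x,u')|\le\omega(|u-u'|)\quad\text{for all }t,x,u,u',
$$
and \eqref{SDE} has a continuum of strong solutions with pairwise different flows of marginal laws.
\end{theorem}

\begin{remark}\rm
(i) For $d\ge2$, the modulus $r^\alpha$ guarantees uniqueness exactly when $\alpha\ge\frac12$. A modulus equal to $\sqrt r\,(\log\frac1r)^\beta$ near $0$ does so exactly when
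$$
\beta\le\frac{d+1}{2d}.
$$
The Yamada--Watanabe condition $\int_0^1\omega(r)^{-2}\dd r=\infty$ corresponds to $\beta\le\frac12$. It is therefore not the threshold in any dimension.

(ii) For $d=1$, the continuity assumption used for existence in \cite{HRZ} implies {\bf (H)}, so it already gives uniqueness. By Theorem \ref{T2}, this is false for every $d\ge2$.

(iii) The drift in Theorem \ref{T2} depends on time. We do not claim that the criterion is necessary within the class of time independent drifts.
\end{remark}

The two theorems have the following counterpart for the FPE.

\begin{corollary}
Let $\nu_0$ be a probability measure on $\R^d$.
\begin{enumerate}[(i)]
\item If $b$ is bounded, Borel measurable and continuous in $u$, then \eqref{FPE} has a solution. Under {\bf (H)} it is unique and \eqref{contr} holds.
\item For the drift of Theorem \ref{T2}, \eqref{FPE} has a continuum of solutions.
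\end{enumerate}
\end{corollary}

\begin{proof}
By It\^o's formula and Lemma \ref{L2} below, the solutions of \eqref{FPE} are precisely the flows of densities of solutions of \eqref{SDE}.
\end{proof}

Barbu and R\"ockner \cite{BR1,BR2} constructed solutions of density dependent SDEs from the FPE and the superposition principle. Uniqueness in that framework is studied in \cite{BR3,BLR}, and measure initial data in \cite{BR4}. After \cite{HRZ}, well-posedness was extended to drifts that are singular in $(t,x)$ or depend also on the whole law \cite{Wa,WWY,LV}. For a kinetic model with arbitrary initial laws see \cite[Section 2.4]{Pa}. Rates for the Euler scheme were obtained in \cite{SH,Le}; we do not address rates. To our knowledge, the uniqueness theorems in this literature require at least locally Lipschitz dependence on the density. The recent non-uniqueness results \cite{Lu,BNP} concern other mechanisms, namely singular drifts and H\"older diffusion coefficients.

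On the PDE side, the H\"older exponent $\frac12$ is classical in comparison principles for quasilinear equations; see \cite{AL,CC,Ot}. The underlying argument regularizes $|\rho-\bar\rho|$, as Yamada and Watanabe \cite{YW} do for SDEs. It gives $L^1$-contraction when $\int_0^1\omega^{-2}=\infty$, and we claim no novelty for this. The main contributions here are uniqueness beyond that condition, up to \eqref{Id}, and the matching counterexample.

For uniqueness we dominate $|\rho-\bar\rho|$ by the solution of a heat equation reflected at zero, an equation of the type solved by Nualart and Pardoux \cite{NP}. We then show by a covering argument that the reflection measure vanishes. The counterexample is inspired by Whitney's function that is not constant on a connected set of critical points \cite{Wh}, and by irrigation trees \cite{BCM}. An integral criterion of a similar kind was found by Altaf and Cs\"ornyei \cite{AC} for a problem of Sard type. In dimension one we use the standard device of applying the maximum principle to a primitive.

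Section \ref{S2} contains heat kernel estimates and the reflected equation. In Section \ref{S3} we show that the reflection measure vanishes. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S4} and \ref{S5}.

We write $A\lesssim B$ if $A\le CB$ with a constant independent of the running parameters. The operators $\nabla$, $\Div$ and $\Delta$ act on $x$, and $|\cdot|_\infty$ is the maximum norm. Throughout,
$$
p:=\frac d{d+1},\qquad a(r):=\frac r{\omega(r)^2}.
$$
By concavity, $\frac12\le a(r)/a(r')\le2$ whenever $\frac12\le r/r'\le2$.

\section{Heat kernel estimates and reflection}\label{S2}

Let $g_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ and $P_t\nu=g_t*\nu$. Recall that
\begin{equation}\label{g}
g_t\lesssim g_{2t},\qquad|\nabla^jg_t|\lesssim t^{-j/2}g_{2t},\quad j=1,2,3.
\end{equation}
A standard consequence is that, for bounded $F$, the function $\int_0^t\Div P_{t-r}F_r\,\dd r$ is H\"older continuous on $[0,T]\times\R^d$, with norm $\lesssim\|F\|_\infty$.

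\begin{lemma}\label{L1}
Let $(\nu_t)_{t\ge0}$ be probability measures and $(F_t)_{t\ge 0}$ vector measures, both measurable in $t$, with $|F_t|\le\kappa\nu_t$. Suppose that for all $\varphi\in C_c^\infty(\R^d)$,
$$
\langle\nu_t,\varphi\rangle=\langle\nu_0,\varphi\rangle+\int_0^t\big(\langle\nu_s,\Delta\varphi\rangle+\langle F_s,\nabla\varphi\rangle\big)\dd s .
$$
Then $\nu_t$ has a density $\rho_t$ for $t>0$, and
\begin{equation}\label{Duh}
\rho_t=P_{t-s}\nu_s-\int_s^t\Div P_{t-r}F_r\,\dd r,\qquad0\le s<t.
\end{equation}
There is $C=C(d,\kappa,T)$ such that for $t\in(0,T]$,
\begin{equation}\label{Gauss}
\rho_t\le CP_{2t}\nu_0,\qquad\|\rho_t-P_t\nu_0\|_1\le C\sqrt t .
\end{equation}
For $0<t_0<T$, $\rho$ is H\"older continuous on $[t_0,T]\times\R^d$, with norm bounded in terms of $d,\kappa,t_0,T$.
\end{lemma}

\begin{proof}
Testing with $P_{t-r}\varphi$ gives \eqref{Duh}, whose right side belongs to $L^1$. Since $\|\nabla g_t\|_1\lesssim t^{-1/2}$, the second bound in \eqref{Gauss} follows. By \eqref{g},
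$$
\rho_t\le CP_{2t}\nu_0+C\int_0^t(t-r)^{-1/2}P_{2(t-r)}\rho_r\,\dd r .
$$
On iterating, the $n$-th term is at most $C^{n+1}t^{n/2}\Gamma(1+n/2)^{-1}P_{2t}\nu_0$, and the remainder tends to $0$ in $L^1$. This proves the first bound. Hence $F$ has a bounded density on $[t_0/2,T]\times\R^d$, and \eqref{Duh} with $s=t_0/2$ gives the H\"older estimate.
\end{proof}

The lemma applies to solutions of \eqref{FPE}. By It\^o's formula it also applies to the law of any process $X_0+\int_0^t\beta_s\dd s+\sqrt2W_t$ with bounded progressive $\beta$, taking $F_t(\dd x)=\E[\beta_t;X_t\in\dd x]$. In particular it covers both Euler schemes, uniformly in $h$. We always use the continuous version of $\rho$. By \eqref{Gauss}, $\rho_t(x)\to0$ as $|x|\to\infty$ and $\int_{|x|>R}\rho_t\to0$ as $R\to\infty$, uniformly for $t\in[t_0,T]$.

\begin{lemma}\label{L2}
Let $\rho$ solve \eqref{FPE}. Given $W$ and an independent $X_0\sim\nu_0$, DDSDE \eqref{SDE} has a strong solution with densities $\rho_t$. Weak and pathwise uniqueness hold among solutions with these densities.
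\end{lemma}

\begin{proof}
By Veretennikov's theorem \cite{Ve}, an SDE with additive Brownian noise and bounded Borel drift has a pathwise unique strong solution. Apply this to the drift $b(t,x,\rho_t(x))$, and let $\rho'_t$ be the density of the solution. By \eqref{Duh},
$$
\|\rho_t-\rho_t'\|_1\lesssim\int_0^t(t-r)^{-1/2}\|\rho_r-\rho'_r\|_1\dd r,
$$
so $\rho'=\rho$.
\end{proof}

The next lemma replaces the absolute value of a solution by a larger function that solves an equation with a nonnegative source.

\begin{lemma}\label{L3}
Let $w$ be bounded and uniformly continuous on $[0,T]\times\R^d$, let $G$ be bounded and measurable, and suppose that $\p_tw-\Delta w+\Div G=0$. Put
$$
H=\sgn(w)G,\qquad V_t=P_t|w_0|-\int_0^t\Div P_{t-r}H_r\,\dd r.
$$
There are a bounded continuous $U$ with $\nabla U\in L^2_{\rm loc}$ and a Radon measure $\mu\ge0$ on $(0,T)\times\R^d$ such that
$$
U\ge|w|,\qquad\p_tU-\Delta U+\Div H=\mu,\qquad\mu(\{U>0\})=0 .
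$$
If $\mu=0$, then $U=V$.
\end{lemma}

\begin{proof}
Set $V_t=|w_0|$ for $t<0$. Then $V$ is bounded and uniformly continuous on $(-\infty,T]\times\R^d$. Among bounded continuous functions vanishing for $t\le0$, consider the equation
\begin{equation}\label{pen}
Y^n_t=\int_0^\infty ne^{-nr}P_r\max(Y^n_{t-r},-V_{t-r})\,\dd r .
\end{equation}
The right side is a contraction with constant $1-e^{-nT}$. So there is a unique solution, and it satisfies $(\p_t-\Delta)Y^n=n(Y^n+V)^-$.

If $\bar Y^n$ corresponds to another function $\bar V$ that is nonnegative for $t\le0$, then
$$
\|Y^n-\bar Y^n\|_\infty\le(1-e^{-nT})\max\big(\|Y^n-\bar Y^n\|_\infty,\|V-\bar V\|_\infty\big),
$$
whence $\|Y^n-\bar Y^n\|_\infty\le\|V-\bar V\|_\infty$. Taking for $\bar V$ the zero function and the translates of $V$ (forward in time), we see that $(Y^n)$ is bounded and equicontinuous. Let $Y$ be a locally uniform subsequential limit. By \eqref{pen}, $Y=\max(Y,-V)$, so $U:=V+Y\ge0$. The distribution
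$$
\mu:=(\p_t-\Delta)Y=\lim n(Y^n+V)^-
$$
is nonnegative and vanishes on $\{U>0\}$. If $\mu=0$, then $Y$ is a bounded caloric function with $Y_0=0$, so $Y=0$.

Mollify the inequality $\p_tU-\Delta U+\Div H\ge0$ and test it with $(\|U\|_\infty-U^\eps)\varphi^2$, where $U^\eps$ is the mollification of $U$ and $\varphi$ is a cutoff. This gives $\nabla U\in L^2_{\rm loc}$.

Finally, on the open set $\{|w|>U\}$ we have $w\ne0$, and hence $(\p_t-\Delta)(|w|-U)=-\mu\le0$ there. The function $|w|-U$ is bounded and vanishes at $t=0$. By the maximum principle, $|w|\le U$.
\end{proof}

\section{Vanishing of the reflection measure}\label{S3}

This section is devoted to the following result.

\begin{proposition}\label{P}
Let $d\ge2$, let $\omega$ be a modulus with $I_d(\omega)=\infty$, and let $D\subset\R^{1+d}$ be a bounded open box. Let $U\ge0$ be continuous on $D$ with $\nabla U\in L^2_{\rm loc}$, and let $\mu\ge0$ be a Radon measure on $D$ such that
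\begin{equation}\label{refl}
\p_tU-\Delta U+\Div H=\mu,\qquad\mu(\{U>0\})=0 .
\end{equation}
If $|H|\le\omega(U)$, then $\mu=0$.
\end{proposition}

Write $z=(t,x)$ and $Q(z,\lambda)=z+[-\lambda,\lambda]^{1+d}$. We use two classical estimates; see \cite{Tr} or \cite[Chapter VI]{Li}. Let $v\ge0$ be continuous near $Q(0,5)$ with $\nabla v\in L^2$, and let $B$ be measurable with $|B|\le2$. Put
$$
\mathcal Lv=\p_tv-\Delta v+\Div(Bv),\qquad D^-=(-4,-\tfrac12)\times(-2,2)^d .
$$
There is $q=q(d)>0$ for which the weak Harnack inequality and the local maximum estimate hold:
\begin{align}
\mathcal Lv\ge0\quad&\Longrightarrow\quad\|v\|_{L^q(D^-)}\le C(d)\,v(0),\label{wH}\\
\mathcal Lv\le\kappa v\quad&\Longrightarrow\quad\sup_{[-3,-1]\times[-1,1]^d}v\le C(d,\kappa)\|v\|_{L^q(D^-)} .\label{lm}
\end{align}

\begin{lemma}\label{L4}
Let $U$ and $\mu$ be as in Proposition \ref{P}, but on a neighborhood of $Q(0,20)$ and with $|H|\le1+U$. Suppose that $U(0)=0$. Then there is $C_0=C_0(d)\ge1$ such that
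$$
\mu(Q(0,16))\le C_0,\qquad U\le C_0\ \text{ on }[-3,-1]\times[-1,1]^d .
$$
\end{lemma}

\begin{proof}
Fix a smooth convex $f$ with $f=0$ on $[0,\frac12]$ and $f(r)=r-1$ for $r\ge\frac32$. In $\{U>0\}$ the function $U$ is a weak solution with locally finite energy, so the chain rule applies there. Near $\{U=0\}$ both $f(U)$ and $f'(U)$ vanish. Hence
\begin{equation}\label{chain}
(\p_t-\Delta)f(U)+\Div(f'(U)H)=f''(U)\big(H\cdot\nabla U-|\nabla U|^2\big)\le\tfrac14f''(U)|H|^2\le C .
\end{equation}
Subtracting this from \eqref{refl} gives
$$
\mu\le(\p_t-\Delta)(U-f(U))+\Div\big((1-f'(U))H\big)+C .
$$
Since $0\le U-f(U)\le1$ and $|(1-f'(U))H|\le\frac52$, testing with a cutoff gives the first bound.

Next, apply \eqref{wH} to $v=1+U$ with $B=H/v$. This gives $\|1+U\|_{L^q(D^-)}\le C$. The function $v=1+f(U)$ lies between $\max(U,1)$ and $1+U$. By \eqref{chain}, it satisfies the hypothesis of \eqref{lm} with $B=f'(U)H/v$. The second bound follows.
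\end{proof}

We now set up the proof of the proposition. Replacing $\omega(r)$ by $\omega(r)+\sqrt r$ changes $a$ into a function that is at least $\frac14\min(a,1)$. This preserves the divergence of $I_d$, because $a$ varies by at most a factor $2$ on each interval $[r,2r]$. So we may assume that $\ell(r):=r/\omega(r)\to0$ as $r\to0$.

Let $s_0=1$, and let $s_{k+1}$ be the largest $s$ with $\omega(s)\le\omega(s_k)/2$ and $\ell(s)\le\ell(s_k)/2$. Put
$$
\omega_k=\omega(s_k),\quad\ell_k=\ell(s_k),\quad a_k=a(s_k)=\ell_k/\omega_k,\quad m_k=s_k\ell_k^d .
$$
Note that $\ell_k^{d+2}=a_km_k$. For each $k$, either $\omega_{k+1}=\omega_k/2$ or $\ell_{k+1}=\ell_k/2$. For $r\in[s_{k+1},s_k]$ we have $a(r)\le4a_kr/s_k$ in the first case, and $a(r)=\ell(r)^2/r\le4a_{k+1}s_{k+1}/r$ in the second. Hence $I_d(\omega)\lesssim\sum_ka_k^p$, and so
\begin{equation}\label{div}
\sum_ka_k^p=\infty .
\end{equation}

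Fix a compact box $K\subset D$ and put $S=K\cap\{U=0\}$. It suffices to show that $\mu(S)=0$, and we may assume $S\neq\emptyset$. Introduce the norms
$$
\|(t,x)\|_k=\max\big(|t|/\ell_k^2,\ |x|_\infty/\ell_k\big).
$$
Let $Q_k(z,\lambda)$ be the corresponding closed balls, and $\delta_k$ the corresponding distance to $S$. Discarding finitely many $k$, we may assume that $K+Q_k(0,20)\subset D$. Define
$$
c_k=\1_{\{1/4\le\delta_k\le3/4\}}+\frac{\omega(U)}{\omega_k}\1_{\{U\le C_0s_k,\ \delta_k\le1\}} .
$$
Then
\begin{equation}\label{sumc}
\sum_kc_k\le(3+2C_0)\1_D .
\end{equation}
Indeed, if $\frac14\le\delta_k(z)\le\frac34$, then the distance from $z$ to $S$ in the metric $\max(|t|^{1/2},|x|_\infty)$ lies in $[\ell_k/4,\ell_k]$. This happens for at most three $k$. Also, $U\le C_0s_k$ implies $\omega(U)/\omega_k\le C_0$, and $\omega_{k+1}\le\omega_k/2$.

The next lemma finds, around each point of $S$, a box that carries little mass and on which the integral of $c_k$ is at least proportional to the radius.

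\begin{lemma}\label{L5}
There are $\eps,C_1>0$ depending only on $d$ with the following property. For each $k$ and each $z\in S$ there is a power of two $\Lambda=\Lambda_k(z)$, Borel in $z$, such that
$$
\mu(Q_k(z,\Lambda/4))\le C_1m_k,\qquad\int_{Q_k(z,\Lambda)}c_k\ge\eps\Lambda\,a_km_k .
$$
\end{lemma}

\begin{proof}
Move $z$ to the origin. Divide $t,x,U,H,\mu$ by $\ell_k^2,\ell_k,s_k,\omega_k,m_k$ respectively, and drop the index $k$. Equation \eqref{refl} is preserved, and Lebesgue measure is divided by $a_km_k$. Now $|H|\le\hat\omega(U)$, where $\hat\omega(r)=\omega(s_kr)/\omega_k$ satisfies
$$
\min(r,1)\le\hat\omega(r)\le\max(r,1).
$$
So Lemma \ref{L4} applies at every point of $S$. Write $Q(\lambda)=Q(0,\lambda)$.

Let $\Lambda$ be the first of the numbers $64,128,256,\dots$ for which $\int_{Q(\Lambda)}c>\eps\Lambda$, and $\Lambda=\infty$ if there is none. If $\Lambda=64$, we conclude by Lemma \ref{L4}. Otherwise let $\lambda$ be any power of two with $64\le\lambda<\Lambda$.

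{\it Step 1: A segment close to $S$.} The function $c$ satisfies $\int_{Q(\lambda')}c\le\eps\lambda'$ for all powers of two $\lambda'\in[64,\lambda]$. Also $\delta(z)\ge\frac14$ forces $|z|_\infty\ge\frac14$. Summing over dyadic shells and using $d\ge2$, we get
$$
\int_{Q(\lambda)}\1_{\{1/4\le\delta\le3/4\}}\,|z|_\infty^{-d}\,\dd z\le C\eps .
$$
If $\eps$ is small, polar coordinates give a direction $\theta$ with $|\theta|_\infty=1$ such that $\{r\in[0,\lambda]:\frac14\le\delta(r\theta)\le\frac34\}$ has length less than $\frac14$. The function $r\mapsto\delta(r\theta)$ is $1$-Lipschitz and vanishes at $0$. Hence
\begin{equation}\label{ray}
\delta(r\theta)<\tfrac12\quad\text{for }0\le r\le\lambda .
\end{equation}
Since $S$ is bounded, \eqref{ray} cannot hold for arbitrarily large $\lambda$. Thus $\Lambda<\infty$, and from now on $\lambda=\Lambda/2$.

{\it Step 2: A shell close to $S$.} Divide $\{\lambda/2\le|z|_\infty\le\lambda\}$ into $\lambda/16$ shells of thickness $8$. On one of them, say $\{r_0\le|z|_\infty\le r_0+8\}$, the integral of $c$ is at most $16\eps$. If $\delta(z)=\frac12$, then $c\ge1$ on $Q(z,\frac14)$. So, if $16\eps<2^{-d-1}$, the connected set
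$$
\Sigma=\{r_0+1\le|z|_\infty\le r_0+7\}
$$
contains no point where $\delta=\frac12$. By \eqref{ray}, $\delta<\frac12$ on all of $\Sigma$.

{\it Step 3: The flux through the shell.} Let $\Sigma'=\{r_0+3\le|z|_\infty\le r_0+4\}$. If $(t,x)\in\Sigma'$, then $(t+2,x)\in\Sigma$ lies within distance $\frac12$ of a point of $S$. Lemma \ref{L4} at that point gives $U(t,x)\le C_0$. Consequently
$$
U+|H|\le(C_0+1)\hat\omega(U)\le(C_0+1)c\quad\text{on }\Sigma' .
$$
Choose a smooth $\varphi\ge0$ equal to $1$ on $Q(r_0+3)$ and supported in $Q(r_0+4)$, with first and second derivatives bounded by a constant depending only on $d$. Its support lies in $D$, because $\Sigma'$ lies in the convex set $K+Q(1)$. By \eqref{refl},
$$
\mu(Q(\Lambda/4))\le\int\varphi\,\dd\mu=-\int\big(U(\p_t\varphi+\Delta\varphi)+H\cdot\nabla\varphi\big)\le C\int_{\Sigma'}c\le C\eps .
$$
Scaling back proves the lemma.
\end{proof}

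\begin{proof}[Proof of Proposition \ref{P}]
For $j\in\Z$, let $\Lambda_{k,j}$ be the power of two with
$$
2^j\le\Lambda_{k,j}\,a_k^{1/(d+1)}<2^{j+1},
$$
and let $S_{k,j}=\{z\in S:\Lambda_k(z)=\Lambda_{k,j}\}$. We claim that
\begin{equation}\label{claim}
\sum_ka_k^p\,\mu(S_{k,j})\lesssim2^{-|j|/2},\qquad j\in\Z .
\end{equation}
For each $k$ the sets $S_{k,j}$ partition $S$. So summing \eqref{claim} over $j$ gives $\mu(S)\sum_ka_k^p<\infty$, and then $\mu(S)=0$ by \eqref{div}.

To prove the claim, fix $j$. Let $Z_k$ be a maximal subset of $S_{k,j}$ whose points have mutual $\|\cdot\|_k$-distances greater than $\Lambda_{k,j}/4$. For $z\in Z_k$ put
$$
Q'_{k,z}=Q_k(z,\Lambda_{k,j}/4),\qquad Q_{k,z}=Q_k(z,\Lambda_{k,j}),\qquad\theta_{k,z}=\mu(S\cap Q'_{k,z})/m_k .
$$
For fixed $k$, the boxes $Q'_{k,z}$ cover $S_{k,j}$, and the boxes $Q_{k,z}$ have overlap bounded in terms of $d$. Since $\Lambda_{k,j}a_k\ge2^ja_k^p$, Lemma \ref{L5} gives $\theta_{k,z}\le C_1$ and
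\begin{equation}\label{sum}
\sum_ka_k^p\,\mu(S_{k,j})\le\eps^{-1}2^{-j}\sum_k\sum_{z\in Z_k}\theta_{k,z}\int_{Q_{k,z}}c_k .
\end{equation}
By \eqref{sumc}, the right side is $\lesssim2^{-j}$. This proves \eqref{claim} for $j\ge0$.

Let $j<0$. Call $Q_{k,z}$ \emph{heavy} if $\theta_{k,z}>2^{3j/2}$. By \eqref{sumc}, the boxes that are not heavy contribute $\lesssim2^{j/2}$ to \eqref{sum}. The heavy boxes contribute $\lesssim2^{-j}|E|$, where $E$ is their union over all $k$.

It remains to estimate $|E|$. Up to a factor between $1$ and $2$, the half-sides of $Q_{k,z}$ in space and in time are
$$
2^j\ell_k^{p}\omega_k^{1-p}\qquad\text{and}\qquad2^j\ell_k^{1+p}\omega_k^{1-p}.
$$
Both decrease in $k$. Go through the heavy boxes in order of increasing $k$, and keep each box that is disjoint from those already kept. The fivefold dilates of the kept boxes cover $E$. Every heavy box satisfies
$$
|Q_{k,z}|=(2\Lambda_{k,j})^{d+1}a_km_k\lesssim2^{j(d+1)}m_k\le2^{j(d-1/2)}\mu(S\cap Q_{k,z}).
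$$
Thus $|E|\lesssim2^{j(d-1/2)}\mu(S)$. The heavy boxes therefore contribute $\lesssim2^{j(d-3/2)}\le2^{j/2}$, since $d\ge2$. This proves \eqref{claim}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

\noindent{\bf (Existence)} Let $h_n\to0$ be any sequence. By Lemma \ref{L1} and the Arzel\`a--Ascoli theorem, along a subsequence $\rho^h\to\rho$ locally uniformly on $(0,\infty)\times\R^d$. The first bound in \eqref{Gauss} controls the tails, and the second controls small times. Hence each $\rho_t$ is a probability density, and \eqref{conv} holds along the subsequence.

Let $\beta_s^h$ be the integrand in \eqref{Euler}. For $\varphi\in C_c^\infty(\R^d)$, It\^o's formula gives
$$
\langle\rho^h_t,\varphi\rangle=\langle\nu_0,\varphi\rangle+\int_0^t\langle\rho^h_s,\Delta\varphi\rangle\dd s+\int_0^t\E\big[\beta^h_s\cdot\nabla\varphi(X^h_s)\big]\dd s .
$$
Since $\E|X^h_s-X^h_{\phi_h(s)}|\lesssim\sqrt h$, we have for $s\ge h$
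$$
\E\big[\beta^h_s\cdot\nabla\varphi(X^h_s)\big]=\int b\big(s,x,\rho^h_{\phi_h(s)}(x)\big)\cdot\nabla\varphi(x)\,\rho^h_{\phi_h(s)}(x)\,\dd x+O(\sqrt h).
$$
By continuity in $u$ and dominated convergence, $\rho$ solves \eqref{FPE}. Lemma \ref{L2} now gives a strong solution. If $b(\cdot,x,\cdot)$ is continuous, the same argument applies to the fully discrete scheme.

\medskip
\noindent{\bf (Uniqueness)} Let $\rho,\bar\rho$ solve \eqref{FPE} with initial data $\nu_0,\bar\nu_0$. Put
$$
w=\rho-\bar\rho,\qquad G=b(t,x,\rho)\rho-b(t,x,\bar\rho)\bar\rho,
$$
so that $\p_tw-\Delta w+\Div G=0$. We shall prove that
\begin{equation}\label{mon}
\|w_T\|_1\le\|w_{t_0}\|_1,\qquad0<t_0<T .
\end{equation}
By \eqref{Gauss}, $\|w_{t_0}\|_1\le|\nu_0-\bar\nu_0|(\R^d)+C\sqrt{t_0}$. So \eqref{contr} follows on letting $t_0\to0$. Weak and pathwise uniqueness then follow from Lemma \ref{L2}.

The densities are bounded on $[t_0/2,T+1]\times\R^d$. By {\bf (H)} and concavity, for all large $R$,
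\begin{equation}\label{G}
|G|\le R\,\omega_R(|w|)+\|b\|_\infty|w|\le C_R\,\omega_R(|w|)\quad\text{on }[t_0/2,T+1]\times\{|x|\le R\}.
\end{equation}

{\it Case $d\ge2$.} Apply Lemma \ref{L3} on $[t_0,T]$. Since $U\ge|w|$, \eqref{G} gives $|H|\le C_R\omega_R(U)$ for $|x|\le R$. By Proposition \ref{P}, $\mu=0$. Hence $|w_T|\le V_T$. As $\sup_t\|H_t\|_1\le2\|b\|_\infty$, the divergence term in $V_T$ has integral zero. So $\int V_T=\|w_{t_0}\|_1$, which proves \eqref{mon}.

{\it Case $d=1$.} Fix $\eta>0$ and $m\in\mathbb N$. We have $|G|\le\|b\|_\infty(\rho+\bar\rho)\to0$ as $|x|\to\infty$, uniformly for $t\in[t_0/2,T+1]$. Together with \eqref{G}, this gives $\kappa>0$ such that $|G|\le\eta$ wherever $|w|\le\kappa$ in that strip. Let $w^\eps,G^\eps$ be space-time mollifications with a nonnegative compactly supported kernel. Since $w$ is uniformly continuous, for small $\eps$,
\begin{equation}\label{zero}
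w^\eps_t(x)=0,\quad t\in[t_0,T]\quad\Longrightarrow\quad|G^\eps_t(x)|\le\eta .
\end{equation}
Consider
$$
\Phi(t,A)=\int_Aw_t^\eps\,\dd x-3m\eta(t-t_0),
$$
where $t\in[t_0,T]$ and $A$ is a union of at most $m$ intervals with endpoints in $[-\infty,\infty]$. By compactness, $\Phi$ attains its maximum at some $(t,A)$.

Merge adjacent intervals of $A$ and delete degenerate ones. Each finite endpoint can then be moved in both directions. So $w^\eps_t=0$ at these endpoints, with $\p_xw_t^\eps\le0$ at right endpoints and $\p_xw_t^\eps\ge0$ at left endpoints. Now $\p_tw^\eps=\p_x(\p_xw^\eps-G^\eps)$, and $\p_xw^\eps-G^\eps$ vanishes at $\pm\infty$. By \eqref{zero},
$$
\p_t\Phi(t,A)\le2m\eta-3m\eta<0 .
$$
Thus $t=t_0$. Therefore, for every admissible $A$,
$$
\int_Aw^\eps_T\le\int(w^\eps_{t_0})^++3m\eta T .
$$
Let $\eps\to0$ and then $\eta\to0$, and take the supremum over $A$ and $m$. We get $\int w_T^+\le\int w_{t_0}^+$. Since $\int w_t=0$, this is \eqref{mon}.

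\medskip
\noindent{\bf (Convergence)} By the existence part, every sequence $h_n\to0$ has a subsequence along which \eqref{conv} holds with some solution of \eqref{FPE}. Under {\bf (H)} there is only one solution, so \eqref{conv} holds. \qed

\section{Proof of Theorem \ref{T2}}\label{S5}

We construct a nonzero, continuous, compactly supported $w$ and a flux $J$ such that $\p_tw+\Div J=0$ and $|J|+|\nabla w|\lesssim\omega(|w|)$. A positive and a negative particle are emitted from each point of a space-time set of positive measure. They travel along two interlocking trees, merging with particles of their own sign and avoiding those of the other sign.

\medskip
{\it Step 1: The scales.} For $r>0$ put
$$
\tilde a(r)=\sup_{0<r'\le1}a(r')\min(r/r',r'/r)^{1/5}.
$$
Since $I_d(\omega)<\infty$, we have $\sum_{j\ge0}a(2^{-j})^p<\infty$. Moreover,
$$
\tilde a(r)^p\lesssim\sum_{j\ge0}a(2^{-j})^p\min(2^jr,2^{-j}/r)^{p/5}.
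$$
Hence $\int_0^1\tilde a(r)^p\,\dd r/r<\infty$. Also $\tilde a\ge a$ on $(0,1]$, and $\tilde a(r)\le\tilde a(r')\max(r/r',r'/r)^{1/5}$ for all $r,r'>0$. Define
$$
\tilde\omega(r)=\sqrt{r/\tilde a(r)},\qquad\ell(r)=\sqrt{r\tilde a(r)},\qquad L(r)=\ell(r)\,\tilde a(r)^{-1/(d+1)} .
$$
Then $\tilde\omega\le\omega$ on $(0,1]$, and each $f\in\{\tilde\omega,\ell,L\}$ satisfies
\begin{equation}\label{reg}
\theta^{3/5}\le f(\theta r)/f(r)\le\theta^{2/5},\qquad0<\theta\le1 .
\end{equation}
Define $s_k$ by $L(s_k)=L_k:=3^{-k}$, and put $\ell_k=\ell(s_k)$ and $\tau_k=L_k\ell_k$. By \eqref{reg},
$$
3^{-5/2}\le\frac{s_{k+1}}{s_k}\le3^{-5/3},\qquad\frac16\le\frac{\ell_{k+1}}{\ell_k}\le\frac12,\qquad\frac{\tau_{k+1}}{\tau_k}\le\frac16 .
$$
Furthermore,
\begin{equation}\label{scales}
L_k^d\tau_k=s_k\ell_k^d,\qquad\frac{s_k}{\ell_k}=\tilde\omega(s_k),\qquad\sum_{k\ge0}\Big(\frac{\ell_k}{L_k}\Big)^d=\sum_{k\ge0}\tilde a(s_k)^p<\infty .
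\end{equation}
We use only indices $k\ge m$, where $m$ is so large that $12\ell_k<L_k$ for $k\ge m$. One more condition on $m$ is imposed in Step 3.

\medskip
{\it Step 2: The trajectories.} Let
$$
\Gamma_k^+=L_k\Z,\qquad\Gamma_k^-=L_k(\Z+\tfrac12),
$$
so that $\Gamma_k^\pm\subset\Gamma_{k+1}^\pm$. For $y\in\R$, let $\pi_k^\pm(y)$ be the point $\pi\in\Gamma_k^\pm$ with $y\in[\pi-L_k/2,\pi+L_k/2)$. These cells are nested. Thus $\pi_k^\pm(y)$ is determined by $\pi^\pm_{k+1}(y)$, and differs from it by at most $L_k/3$.

Let $\xi=(t_*,y)\in\Xi:=(0,\tau_m]\times[0,1]^d$. Let $t_k=t_k(\xi)$ be the multiple of $\tau_k$ in $[t_*+\tau_k,t_*+2\tau_k)$. Then
$$
t_m=T:=2\tau_m,\qquad t_k\downarrow t_*,\qquad t_{k+1}<t_k-\tau_k/2 .
$$
We say that $\xi$ is in \emph{stage $k$} at the times $t\in(t_{k+1},t_k]$.

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. In stage $k$, put $\vartheta=1+2(t-t_k)/\tau_k$. Define the positions $\gamma^\pm_\xi$ and the width $r_\xi$ of the two particles by
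\begin{align}
\gamma^\pm_{\xi,i}(t)&=\pi^\pm_{k+1}(y_i)+\chi(d\vartheta-i+1)\big(\pi_k^\pm(y_i)-\pi^\pm_{k+1}(y_i)\big),\quad1\le i\le d,\label{traj}\\
r_\xi(t)&=\ell_{k+1}+\chi(\vartheta)(\ell_k-\ell_{k+1}).\notag
\end{align}
So a particle rests until time $t_k-\tau_k/2$, and then moves one coordinate at a time. These functions are smooth on $(t_*,T]$, and in stage $k$,
\begin{equation}\label{speed}
|\gamma_\xi^\pm-y|_\infty\le L_k/2,\qquad|\dot\gamma^\pm_\xi|+|\dot r_\xi|\lesssim1/\ell_k .
\end{equation}

We claim the following separation property. If at time $t$ the point $\xi$ is in stage $k$ and $\xi'$ is in stage $j\ge k$, then
\begin{equation}\label{sep}
|\gamma_\xi^\pm(t)-\gamma_{\xi'}^\mp(t)|_\infty\ge L_j/6 .
\end{equation}
Indeed, all stage $k$ particles that are moving at time $t$ have the same $t_k$, hence the same $\vartheta$. Since $d\ge2$, there is an index $i$, depending only on $k$ and $t$, such that every stage $k$ particle of sign $\pm$ has its $i$-th coordinate in $\Gamma_{k+1}^\pm$. If $j=k$, the $i$-th coordinates in \eqref{sep} therefore differ by at least $L_{k+1}/2=L_k/6$. If $j>k$, then $\gamma^\pm_{\xi,i}(t)\in\Gamma_j^\pm$, while $\gamma^\mp_{\xi',i}(t)$ is within $L_j/3$ of $\Gamma_j^\mp$. So they differ by at least $L_j/2-L_j/3=L_j/6$.

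\medskip
{\it Step 3: Removal of collisions.} By a \emph{$k$-path} we mean a curve \eqref{traj}, of either sign, considered on $[t_k-2\tau_k,t_k]$. It is determined by its sign, by $t_k\in\tau_k\Z$ and by the points $\pi_{k+1}^\pm(y_i)$. Let $B_k$ be the set of $(t_*,y)\in\Xi$ such that some $k$-path comes within $|\cdot|_\infty$-distance $8\ell_k$ of $y$ during $[t_*,t_*+24\ell_k^2]$.

For fixed $t_*$, there are $\lesssim L_k^{-d}$ $k$-paths present during this time interval, because $\ell_k^2\le\tau_k$. By \eqref{speed}, each moves a distance $\lesssim\ell_k$ in that time. Hence
$$
|B_k|\le C\tau_m(\ell_k/L_k)^d,
$$
with $C$ independent of $k$ and $m$. By \eqref{scales}, we can fix $m$ so large that $E:=\Xi\setminus\bigcup_{k\ge m}B_k$ has positive measure.

For $\xi,\xi'\in E$ and every $t$ at which both particles are present, we claim that
\begin{equation}\label{disj}
|\gamma_\xi^\pm(t)-\gamma_{\xi'}^\mp(t)|_\infty>r_\xi(t)+r_{\xi'}(t).
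\end{equation}
Suppose not. By symmetry we may assume that $\xi$ is in stage $k$ and $\xi'=(t_*',y')$ is in stage $j\ge k$. The left side is then at most $2\ell_k$, so \eqref{sep} gives $L_j\le12\ell_k$. Consequently
$$
|y'-\gamma_\xi^\pm(t)|_\infty\le2\ell_k+L_j/2\le8\ell_k,\qquad0<t-t_*'\le2L_j\ell_j\le24\ell_k^2 .
$$
This means that $\xi'\in B_k$, a contradiction.

\medskip
{\it Step 4: The functions $w$ and $J$.} Let $\psi$ be a probability density that is the fourth power of a smooth function supported in $[-1,1]^d$. Then $|\nabla\psi|\lesssim\psi^{3/4}$. For $t\in(t_*,T]$ put
$$
\psi^\pm_\xi(t,x)=r_\xi^{-d}\,\psi\Big(\frac{x-\gamma_\xi^\pm}{r_\xi}\Big),\qquad
J^\pm_\xi(t,x)=\Big(\dot\gamma_\xi^\pm+\frac{\dot r_\xi}{r_\xi}(x-\gamma_\xi^\pm)\Big)\psi_\xi^\pm ,
$$
and extend both by zero for $t\le t_*$. In stage $k$ we have $|J^\pm_\xi|\lesssim\psi_\xi^\pm/\ell_k$. Since $\sum\tau_k/\ell_k<\infty$, $J_\xi^\pm$ is integrable, uniformly in $\xi$. Also $\psi^\pm_\xi(t,\cdot)\to\delta_y$ as $t\downarrow t_*$. Therefore
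$$
\p_t\psi_\xi^\pm+\Div J_\xi^\pm=\delta_\xi\quad\text{on }(-\infty,T)\times\R^d .
$$
Define
$$
w=\int_E(\psi_\xi^+-\psi_\xi^-)\,\dd\xi,\qquad J=\int_E(J_\xi^+-J_\xi^-)\,\dd\xi .
$$
The sources cancel, so $\p_tw+\Div J=0$, and $\int w_t=0$. By \eqref{disj},
\begin{equation}\label{abs}
|w|=\int_E(\psi_\xi^++\psi_\xi^-)\,\dd\xi .
\end{equation}
In particular $\|w_T\|_1=2|E|>0$.

Let $w_k^\pm(t,x)$ and $J_k^\pm(t,x)$ be the integrals of $\psi_\xi^\pm$ and $J_\xi^\pm$ over those $\xi\in E$ that are in stage $k$ at time $t$. Only points $\xi$ with $0<t-t_*\le2\tau_k$ and $|y-x|_\infty\le L_k$ contribute. By \eqref{scales}, they form a set of measure $\lesssim s_k\ell_k^d$. Hence $w_k^\pm\lesssim s_k$, and H\"older's inequality gives
$$
|\nabla w_k^\pm|\lesssim\ell_k^{-1}s_k^{1/4}(w_k^\pm)^{3/4} .
$$
We also have $|J_k^\pm|\lesssim w_k^\pm/\ell_k$, and $w_k^\pm\le|w|$ by \eqref{abs}. Thus
\begin{equation}\label{wk}
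|J_k^\pm|+|\nabla w_k^\pm|\lesssim\tilde\omega(s_k)\min(1,|w|/s_k)^{3/4}.
\end{equation}
By \eqref{reg}, the right side is at most $\tilde\omega(|w|)(s_k/|w|)^{2/5}$ if $s_k\le|w|$. It is at most $\tilde\omega(|w|)(|w|/s_k)^{3/20}$ if $s_k>|w|$. Summing the two geometric series, we obtain
\begin{equation}\label{key}
|J|+|\nabla w|\lesssim\tilde\omega(|w|),\qquad\text{where }\tilde\omega(0):=0 .
\end{equation}

The functions $w$, $\nabla w$ and $J$ are continuous. To see this, insert the factor $\chi((t-t_*)/\tau_n-1)$ into the integrals that define them. The results are continuous, since only particles of width at least $\ell_{n+1}$ remain. The modification affects only the stages $k\ge n-1$, so by the bounds above its effect tends to $0$ uniformly as $n\to\infty$.

Finally, $J_T=0$. Extend the functions by $w_{T+t}=w_{T-t}$ and $J_{T+t}=-J_{T-t}$, and then translate time by $1$. Now $w$ and $J$ are continuous and compactly supported in $(0,\infty)\times\R^d$, they satisfy \eqref{key}, and $w\not\equiv0$. With $G=J+\nabla w$ we have
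\begin{equation}\label{eqw}
\p_tw-\Delta w+\Div G=0,\qquad|G|\lesssim\tilde\omega(|w|).
\end{equation}

\medskip
{\it Step 5: The drift.} Let $\rho_t=P_t\nu_0$. Choose $c>0$ with $\rho\ge2c$ on the support of $w$, and let $\eps\in(0,1)$ satisfy $\eps\|w\|_\infty\le\min(c,1)$. With $\Pi(r)=\min(\max(r,0),1)$, define
$$
b(t,x,u)=\frac{\eps\,G(t,x)}{\max(u,c)}\;\Pi\Big(\frac{u-\rho_t(x)}{\eps\,w(t,x)}\Big)\quad\text{if }w(t,x)\ne0,
$$
and $b=0$ otherwise. Since $|b|\le\eps|G|/c$ and $G$ vanishes where $w$ does, $b$ is bounded and continuous.

By \eqref{reg} and \eqref{eqw}, $\eps|G|\le C\eps^{2/5}\omega(\eps|w|)$. Using $\eps|w|\le c$, and then the monotonicity and concavity of $\omega$, we find
$$
|b(t,x,u)-b(t,x,u')|\le\frac{2\eps|G|}{c}\min\Big(1,\frac{|u-u'|}{\eps|w|}\Big)\le\frac{2C\eps^{2/5}}{c}\,\omega(|u-u'|).
$$
For small $\eps$ the last constant is at most $1$.

For $\theta\in[0,1]$ put $\rho^\theta=\rho+\theta\eps w$. Each $\rho^\theta_t$ is a probability density, and $\rho^\theta\ge c$ on the support of $w$. Hence $b(t,x,\rho^\theta)\rho^\theta=\theta\eps G$. By \eqref{eqw}, every $\rho^\theta$ solves \eqref{FPE} with initial distribution $\nu_0$. These solutions are pairwise different, and by Lemma \ref{L2} each is the flow of densities of a strong solution of \eqref{SDE}. \qed

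\end{document}
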